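\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Var}{Var}
\newcommand{\E}{\mathbb E}

\title{On eventowns with a large modulus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
An $\ell$-eventown is a family of sets whose sizes and pairwise intersections are divisible by $\ell$. Frankl and Tokushige showed that the atomic construction is the largest $k$-uniform $\ell$-eventown on $n$ points once $n$ passes some threshold. We prove that for $k=t\ell$ with $t\geq2$ fixed, this threshold has order exactly $k^{3-1/(t-1)}$.

We also prove that for fixed $r$ and large $\ell$, an $\ell$-eventown on $4r\ell$ points has at most $(8\ell)^r$ members, with equality only for the Hadamard construction of Frankl and Odlyzko. Both results come from a multiplicative Ramsey-type bound for spherical sets with even squared distances.
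\end{abstract}

\section{Introduction}

\subsection{The $\ell$-eventown problem}

Let $[n]=\{1,\dots,n\}$ and $\ell\geq2$. A family $\mathcal F\subseteq2^{[n]}$ is an \emph{$\ell$-eventown} if
\[
|A\cap B|\equiv0\pmod\ell\qquad\text{for all }A,B\in\mathcal F,
\]
the case $A=B$ included. Write $m_\ell(n)$ for the largest size of such a family. The \emph{atomic construction} consists of all unions of $\lfloor n/\ell\rfloor$ fixed disjoint $\ell$-sets. For $\ell=2$ it is optimal, by the theorem of Berlekamp~\cite{Ber} and Graver~\cite{Gra}.

Frankl and Odlyzko~\cite{FO} discovered that larger moduli behave differently. Take a Hadamard matrix of order $4\ell$ with an all-ones row. The positive and the negative positions of its rows form an $\ell$-eventown of $8\ell$ sets on $4\ell$ points. Place such families on $r$ disjoint blocks, possibly using different matrices, and take all unions of one set from each block. This \emph{Hadamard construction} gives
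\[
m_\ell(4r\ell)\geq(8\ell)^r .
\]
The upper bounds supplied by linear algebra are far from this value. For instance, an $\ell$-eventown on $4r\ell$ points is a union of two binary codes with at most $2r$ distances each. Hence Delsarte's bound~\cite{Del} gives $2\sum_{i\leq2r}\binom{4r\ell}{i}$, which for fixed $r$ has the order of the square of the lower bound. See~\cite{FO,Zou} for other estimates. The atomic construction becomes optimal again if divisibility is imposed on intersections of sufficiently many sets~\cite{GST,LZ}.

\subsection{The uniform problem}

Let $k=t\ell$, and let $m_\ell(n,k)$ be the largest size of an $\ell$-eventown contained in $\binom{[n]}k$. The $k$-th layer of the atomic construction shows that $m_\ell(n,k)\geq\binom{\lfloor n/\ell\rfloor}{t}$. Frankl and Tokushige~\cite{FT} proved that
\begin{equation}\label{eq:FT}
m_\ell(n,k)=\binom{\lfloor n/\ell\rfloor}{t}
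\end{equation}
for all sufficiently large $n$. Let $n_0(\ell,t)$ be the least number such that~\eqref{eq:FT} holds for every $n\geq n_0(\ell,t)$.

When $\ell$ divides $n$, equality~\eqref{eq:FT} is a case of the Deza--Erd\H os--Frankl theorem~\cite{DEF}, whose proof needs $n$ exponential in $k$ (see the survey~\cite{Kup}). For $\ell=2$ and even $n$, Cherkashin and Prozorov~\cite{CP} recently used Delsarte's linear program to prove~\eqref{eq:FT} for $n>10k^7$. We consider the opposite regime, in which the number $t$ of intersection sizes is fixed and the modulus grows. Here the threshold is again polynomial in $k$, and we find its order.

\begin{theorem}\label{th:uniform}
For every $t\geq2$ there is a constant $C_t=\exp(O(t^3\log t))$ with the following property. If $k=t\ell$ and
\[
n\geq C_t\,\ell^{\,3-1/(t-1)},
\]
then~\eqref{eq:FT} holds, and the atomic construction is the only extremal family. The exponent is best possible: for fixed $t$ and $\ell\to\infty$,
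\[
n_0(\ell,t)=\Theta_t\bigl(k^{3-1/(t-1)}\bigr).
\]
Moreover, for large $\ell$ and all $n\geq t\ell^2$,
\begin{equation}\label{eq:order}
m_\ell(n,k)=\Theta_t\bigl((n/\ell)^t+n\ell^{2t-4}\bigr).
\end{equation}
\end{theorem}

The second term in~\eqref{eq:order} is realized by products of projective planes. In the same regime we solve the non-uniform problem exactly whenever the Hadamard construction exists.

\begin{theorem}\label{th:hadamard}
There is an absolute constant $C$ such that for all $r\geq1$ and $\ell\geq\exp(Cr^3\log2r)$,
\[
m_\ell(4r\ell)\leq(8\ell)^r .
\]
An $\ell$-eventown attains this bound if and only if it is a Hadamard construction. In particular, equality holds if and only if a Hadamard matrix of order $4\ell$ exists.
\end{theorem}

The dependence on $t$ and $r$ is a real limitation. Theorem~\ref{th:uniform} does not improve the bound of~\cite{CP} for $\ell=2$. Theorem~\ref{th:hadamard} covers $r\leq(\log\ell)^{1/4}$ for large $\ell$, and does not determine the growth rate of $m_\ell(n)$ for fixed $\ell$.

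Both proofs rest on Lemma~\ref{lm:key}. It bounds a spherical set with even squared distances by the product of the sizes of its largest regular simplices, up to a factor that depends only on the radius. This is a Euclidean counterpart of the sunflower lemma~\cite{ER}. For set systems with few intersection sizes, earlier bounds of this kind~\cite{Heg,Chi} are exponential in $k$, while ours loses nothing as $\ell$ grows. Its proof passes to a subset maximizing a weighted size, as is done with spread families~\cite{ALWZ,KZ}, but the weight is given by the variance. The use of large simplices is familiar from equiangular lines~\cite{BDKS}, and the use of root systems goes back to~\cite{CGSS}.

\paragraph{Structure of the paper.}
Section~\ref{sec:approach} states the key lemma and the standard facts that we need. Theorem~\ref{th:uniform} is derived from them in Section~\ref{sec:uniform}. The key lemma is proved in Section~\ref{sec:key}, and Theorem~\ref{th:hadamard} in Section~\ref{sec:hadamard}.

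\section{The geometric approach}\label{sec:approach}

A \emph{$j$-simplex} is a non-empty finite subset of a Euclidean space in which any two distinct points are at squared distance $2j$. For a finite non-empty set $X$, let $M_j(X)\geq1$ be the largest size of a $j$-simplex contained in $X$.

\begin{lemma}\label{lm:key}
There is an increasing sequence $K_s=\exp(O(s^3\log2s))$, $s\geq1$, with the following property. Let $X$ be a finite non-empty subset of a sphere of squared radius at most $s+\frac14$, in any dimension. If all squared distances in $X$ are even integers, then
\[
|X|\leq K_s\,M_1(X)M_2(X)\cdots M_s(X).
\]
\end{lemma}

Let $x_1,\dots,x_M$ be a $j$-simplex with centroid $w$. The Gram matrix of the vectors $x_i-w$ is $j(I-J/M)$, where $J$ is the all-ones matrix. Hence the simplex has affine dimension $M-1$, and for every vector $a$
\begin{equation}\label{eq:bessel}
\sum_{i=1}^M\langle a,x_i-w\rangle^2\leq j|a|^2 .
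\end{equation}
We shall also use that an integer-valued random variable $\xi$ satisfies
\begin{equation}\label{eq:integer}
\operatorname{dist}(\E\xi,\mathbb Z)\leq2\Var\xi .
\end{equation}
Indeed, let $j$ be an integer nearest to $\E\xi$ and let $\theta=|\E\xi-j|\leq\frac12$. Then $\E(\xi-j)^2\geq\E|\xi-j|\geq\theta$, so $\Var\xi\geq\theta-\theta^2\geq\theta/2$.

A \emph{sunflower} with \emph{kernel} $S$ is a family in which any two distinct members intersect exactly in $S$. The members with $S$ removed are its \emph{petals}.

\begin{theorem}[Deza~\cite{Deza}]\label{th:deza}
If all pairwise intersections in a family of more than $k^2-k+1$ sets of size $k$ have the same size, then the family is a sunflower.
\end{theorem}

\begin{theorem}[Zykov~\cite{Zyk}]\label{th:zykov}
Let a graph without cliques of size $r+1$ have non-negative vertex weights $\mu_a$ with sum $W$. Then
\[
\sum_{Q}\prod_{a\in Q}\mu_a\leq(W/r)^r,
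\]
where $Q$ runs over the cliques of size $r$. If all weights equal $1$ and $W=rd$ for an integer $d$, then equality holds only for the complete $r$-partite graph with parts of size $d$.
\end{theorem}

The weighted form follows from the usual one by blowing up vertices.

\section{Proof of Theorem~\ref{th:uniform}}\label{sec:uniform}

Put
\[
N:=n/\ell,\qquad D:=\max\{t^2\ell^2,N\}.
\]
Consider an $r\ell$-uniform $\ell$-eventown on at most $n$ points, where $r\leq t$. The vectors $\chi_A/\sqrt\ell$ lie on a sphere of squared radius $r$, and their squared distances $2(r-|A\cap B|/\ell)$ are even. A $j$-simplex is a subfamily whose pairwise intersections have size $(r-j)\ell$. By Theorem~\ref{th:deza}, it has at most $t^2\ell^2$ members or is a sunflower with petals of size $j\ell$. Therefore
\begin{equation}\label{eq:MD}
M_j\leq D\qquad\text{for }1\leq j\leq r-1 .
\end{equation}

\subsection{Families without atoms}

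An \emph{atom} of a family is an $\ell$-subset $S$ of the ground set such that every member either contains $S$ or is disjoint from $S$. Put $K:=3200\,t^4K_t$.

\begin{lemma}\label{lm:noatoms}
Let $\mathcal F$ be an $\ell$-eventown on $b\leq n$ points whose members have size at most $t\ell$, and suppose that $\mathcal F$ has no atom. Then $\mathcal F$ has no member of size $\ell$, and for $2\leq r\leq t$ it has at most $KbD^{r-2}$ members of size $r\ell$.
\end{lemma}

\begin{proof}
A member of size $\ell$ would be an atom. Fix $r\geq2$, let $\mathcal G$ consist of the members of size $r\ell$, and put
\[
M:=1600\,t^4\ell,\qquad\beta:=\frac{4t^2\ell}{M}=\frac1{400t^2}.
\]
A \emph{cluster} is a family of $M$ members of $\mathcal G$ whose pairwise intersections have size exactly $\ell$. Call a point $i\in B$ \emph{good} for $B\in\mathcal G$ if $B$ belongs to a cluster all of whose members contain $i$. The other points of $B$ are \emph{bad} for $B$.

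Fix a point $i$ and consider the members for which it is bad. No two of them are disjoint, and they contain no cluster. Thus $M_r=1$ and $M_{r-1}<M$ for this family. By Lemma~\ref{lm:key} and~\eqref{eq:MD}, it has at most $K_tMD^{r-2}$ members. We shall show that every $B\in\mathcal G$ has at least $\ell/2$ bad points. Double counting then gives
\[
|\mathcal G|\leq\frac2\ell\cdot b\cdot K_tMD^{r-2}=KbD^{r-2}.
\]

We first compare different clusters. The centroid $w=\frac1M\sum_m\chi_{B_m}$ of a cluster $B_1,\dots,B_M$ is a non-negative vector, and
\begin{equation}\label{eq:centroid}
\langle\chi_{B_m},w\rangle=|w|^2=\ell+\frac{(r-1)\ell}M\in[\ell,\ell+\beta]\qquad\text{for all }m.
\end{equation}
Let $B'_1,\dots,B'_M$ be another cluster, with centroid $w'$. For independent uniform indices $m,m'$ put $\xi=|B_m\cap B'_{m'}|/\ell$. Then
\[
\ell^2\Var\xi=\E\langle\chi_{B_m}-w,\chi_{B'_{m'}}\rangle^2+\E\langle w,\chi_{B'_{m'}}-w'\rangle^2\leq\frac{2t^2\ell^2}M
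\]
by~\eqref{eq:bessel}. So~\eqref{eq:integer} shows that $\langle w,w'\rangle=\ell\,\E\xi$ is within $\beta$ of a multiple of $\ell$. By~\eqref{eq:centroid} this multiple is $0$ or $\ell$. Hence
\[
\langle w,w'\rangle\leq\beta\qquad\text{or}\qquad|w-w'|^2\leq4\beta .
\]
We call the centroids \emph{far} in the first case and \emph{near} in the second.

Suppose that some $B\in\mathcal G$ has fewer than $\ell/2$ bad points. For every good point $i$ of $B$, fix a cluster witnessing this, and let $w^i$ be its centroid, so that $w^i(i)=1$. If $w^{i'}$ is near $w^i$, then $w^i(i')\geq1-2\sqrt\beta$. For a given $i$, the number of such points $i'$ is therefore at most
\[
\frac{\ell+\beta}{(1-2\sqrt\beta)^2}\leq\ell\Bigl(1+\frac1{2t}\Bigr).
\]
There are more than $r\ell-\ell/2\geq(r-1)\ell(1+\frac1{2t})$ good points. So we can greedily choose $r$ clusters containing $B$ whose centroids $w_1,\dots,w_r$ are pairwise far. By~\eqref{eq:centroid},
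\[
\Bigl|\chi_B-\sum_{a=1}^rw_a\Bigr|^2=r\ell-\sum_a|w_a|^2+\sum_{a\neq a'}\langle w_a,w_{a'}\rangle\leq r^2\beta\leq\frac1{400}.
\]
All $w_a$ are non-negative. Hence the cluster $B_1,\dots,B_M$ with centroid $w_1$ satisfies
\[
\frac1{M^2}\sum_{m,m'}\bigl|(B_m\cap B_{m'})\setminus B\bigr|=\sum_{i\notin B}w_1(i)^2\leq\frac1{400}.
\]
Consequently there is $B_m\neq B$ such that $B_m\cap B_{m'}\subseteq B$ for at least $M/2$ indices $m'$, all different from $m$. For these indices $B_m\cap B_{m'}$ equals $S:=B_m\cap B$, since both sets have size $\ell$. The corresponding sets $B_{m'}$ contain $S$ and meet pairwise in $\ell$ points. So they form a sunflower with kernel $S$ and more than $t\ell$ petals.

Any $A\in\mathcal F$ misses one of these petals. Thus $|A\cap S|=|A\cap B_{m'}|$ for some $m'$, and this number is divisible by $\ell$. Hence $S$ is an atom, a contradiction.
\end{proof}

\subsection{The upper bound and uniqueness}

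Let $\mathcal F\subseteq\binom{[n]}k$ be an $\ell$-eventown. Choose a maximal collection of pairwise disjoint atoms of $\mathcal F$. Say there are $a$ of them, and let $b=n-a\ell$. The traces of the members of $\mathcal F$ on the remaining $b$ points form an $\ell$-eventown without atoms. Since $a\leq D$, Lemma~\ref{lm:noatoms} gives
\begin{equation}\label{eq:upper}
|\mathcal F|\leq\binom at+\sum_{r=2}^t\binom a{t-r}KbD^{r-2}\leq\binom at+tKbD^{t-2}.
\end{equation}
For $n\geq\ell^2$ we have $nN^{t-2}\leq N^t$, so~\eqref{eq:upper} implies the upper bound in~\eqref{eq:order}.

Now put $K':=(2t)^{t+1}K$ and $C_t:=t^2K'$, and assume that $n\geq C_t\ell^{3-1/(t-1)}$. Then $N>K'\ell$ and $N^{t-1}>K't^{2t-4}\ell^{2t-3}$. Whichever value $D$ takes, we obtain
\begin{equation}\label{eq:large}
N^{t-1}>K'\ell D^{t-2}.
\end{equation}
Let $m=\lfloor N\rfloor$. If $b\geq\ell$, then $m-a=\lfloor b/\ell\rfloor\geq b/(2\ell)$, and by~\eqref{eq:large}
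\[
\binom mt-\binom at\geq\frac{m-a}m\binom mt\geq\frac b{2n}\Bigl(\frac N{2t}\Bigr)^t>tKbD^{t-2}.
\]
Together with~\eqref{eq:upper} this gives $|\mathcal F|<\binom mt$. If $b<\ell$, then $a=m$ and all traces are empty, so every member of $\mathcal F$ is a union of $t$ of the chosen atoms. This proves~\eqref{eq:FT} and the uniqueness.

\subsection{The construction}\label{subsec:construction}

Projective planes are the classical examples showing that Theorem~\ref{th:deza} is sharp. To handle every large $\ell$ we concatenate planes of almost equal prime orders; a similar use of primes appears, for example, in~\cite{AKKR}. By a theorem of Matom\"aki, Maynard and Shao~\cite{MMS}, every sufficiently large odd integer $h$ is a sum of three primes, each within $h^{2/3}$ of $h/3$. An even integer is a sum of two odd integers differing by at most $2$. Hence, as $\ell\to\infty$, we can write
\[
\ell=p_1+\dots+p_g,\qquad g\in\{3,6\},\qquad p_i=(1+o(1))\ell/g,
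\]
where all $p_i$ are prime.

Take disjoint projective planes of orders $p_1,\dots,p_g$. Let $Q=\min_i(p_i^2+p_i+1)$, and number $Q$ lines in each plane. The union of the $j$-th lines has size $\ell+g$, and two different such unions meet in $g$ points. So we have $Q=(1+o(1))\ell^2/g^2$ sets on $(1+o(1))\ell^2/g$ points.

Take $t-1$ disjoint copies of this system and a further set $Z$ of $\ell-(t-1)g$ points. Form all unions of $Z$ with one set from each copy. Each union has size $t\ell$. Two unions that make the same choice in exactly $j$ copies meet in
\[
\ell-(t-1)g+(t-1)g+j\ell=(j+1)\ell
\]
points. We have obtained a $k$-uniform $\ell$-eventown with $Q^{t-1}$ members on
\[
v=(1+o(1))(t-1)\ell^2/g\leq t\ell^2
\]
points. Disjoint copies of it give
\begin{equation}\label{eq:lower}
m_\ell(n,k)\geq\lfloor n/v\rfloor\,Q^{t-1}.
\end{equation}
For $n\geq t\ell^2$ the right-hand side is $\Omega_t(n\ell^{2t-4})$. Together with the atomic construction, this proves the lower bound in~\eqref{eq:order}.

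Let $t\geq3$ and $n=\lfloor c\,\ell^{3-1/(t-1)}\rfloor$, where $c=c(t)>0$ is small. For large $\ell$ we have $n\geq t\ell^2$ and $N^t\leq c^{t-1}n\ell^{2t-4}$, so~\eqref{eq:lower} contradicts~\eqref{eq:FT}. For $t=2$ take $n=v$. Then the atomic construction has at most $\frac12(v/\ell)^2=(\frac12+o(1))Q$ members, and~\eqref{eq:FT} fails again. In both cases $n_0(\ell,t)=\Omega_t(\ell^{3-1/(t-1)})$, which completes the proof of Theorem~\ref{th:uniform}.\qed

\section{Proof of Lemma~\ref{lm:key}}\label{sec:key}

Place the origin at the centre of the sphere, and let $\rho\leq s+\frac14\leq2s$ be its squared radius. For $x,y\in X$ the number
\[
\delta(x,y):=\tfrac12|x-y|^2=\rho-\langle x,y\rangle
\]
belongs to $\{0,1,\dots,2s\}$. Put
\[
q:=2s+1,\qquad\lambda:=200s^2\ln q,\qquad\eta:=\frac1{25s}.
\]
For a non-empty set $Y\subseteq X$ with centroid $c(Y)$, define
\[
V(Y):=\rho-|c(Y)|^2,\qquad\varphi(Y):=|Y|\,e^{-\lambda V(Y)}.
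\]
Thus $V(Y)$ is the mean of $\delta(x,y)$ over independent uniform points $x,y\in Y$.

Call $Y$ \emph{tight} if $\varphi(Z)\leq\varphi(Y)$ for all non-empty $Z\subseteq Y$. By maximizing $\varphi$, every non-empty set $Z\subseteq X$ contains a tight set $W$ with $\varphi(W)\geq\varphi(Z)$. Since $|W|\leq|Z|$, we then also have $V(W)\leq V(Z)$.

\subsection{Tight sets}

Let $Y$ be tight and put $c=c(Y)$. Tightness says that every subset $Z$ of density $p>0$ in $Y$ satisfies
\begin{equation}\label{eq:tight}
|c(Z)|^2-|c|^2\leq\frac{\ln(1/p)}\lambda .
\end{equation}
Below, $x$ and $y$ denote independent uniform points of $Y$, unless $x$ is fixed.

\begin{lemma}\label{lm:level}
There is an integer $j\geq0$ with $|V(Y)-j|\leq\eta$. We call it the \emph{level} of $Y$.
\end{lemma}

\begin{proof}
Fix $x\in Y$, and partition $Y$ into at most $q$ parts $Z_a$ according to the value of $\delta(x,\cdot)$. Let $p_a$ be their densities. By~\eqref{eq:tight},
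\[
\sum_ap_a|c(Z_a)-c|^2=\sum_ap_a\bigl(|c(Z_a)|^2-|c|^2\bigr)\leq\frac{\ln q}\lambda .
\]
We have $\langle x,y\rangle=\langle x,c(Z_a)\rangle$ for $y\in Z_a$. Hence
\[
\E_y\langle x,y-c\rangle^2\leq\frac{\rho\ln q}\lambda\leq\frac\eta4 .
\]
Averaging over $x$ and using convexity, we also get $\E\langle c,y-c\rangle^2\leq\eta/4$. Therefore
\[
\Var\delta(x,y)=\E\langle x,y-c\rangle^2+\E\langle x-c,c\rangle^2\leq\eta/2,
\]
and~\eqref{eq:integer} finishes the proof.
\end{proof}

\begin{lemma}\label{lm:drop}
Let $Y$ have level $j$. There is $Y'\subseteq Y$ with $|Y'|\geq|Y|/2$ such that for every $x\in Y'$ and every integer $i\neq j$, the set
\[
Z(x,i):=\{y\in Y':\delta(x,y)=i\}
\]
is empty or satisfies $V(Z(x,i))<V(Y)-2\eta$.
\end{lemma}

\begin{proof}
The function $f(y)=\langle c,y-c\rangle$ has mean zero on $Y$. Suppose that $f$ is not identically zero, and let $P=\{y\in Y:f(y)>0\}$ have density $p$. By~\eqref{eq:tight},
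\[
\E|f|=2p\,\langle c,c(P)-c\rangle\leq p\bigl(|c(P)|^2-|c|^2\bigr)\leq\frac{p\ln(1/p)}\lambda\leq\frac1{2\lambda}.
\]
So in every case the set $Y':=\{y\in Y:|f(y)|\leq1/\lambda\}$ contains at least half of $Y$.

Let $Z=Z(x,i)$ be non-empty. Then $\langle x,c(Z)\rangle=\rho-i$ and $\langle x,c\rangle=\rho-V(Y)+f(x)$, whence
\[
|\langle x,c(Z)-c\rangle|\geq1-\eta-1/\lambda\geq\tfrac12 .
\]
Thus $|c(Z)-c|^2\geq1/(4\rho)\geq1/(8s)$. Since $Z\subseteq Y'$, we conclude that
\[
V(Y)-V(Z)=|c(Z)-c|^2+2\langle c,c(Z)-c\rangle\geq\frac1{8s}-\frac2\lambda>2\eta .\qedhere
\]
\end{proof}

\subsection{Induction on the level}

Put $P_0=1$ and $P_j=2qM_j(X)P_{j-1}$. We claim that every tight set $Y$ of level $j$ satisfies $\varphi(Y)\leq P_j$.

Since $V(Y)\geq1-1/|Y|$, a tight set of level $0$ is a single point, and then $\varphi(Y)=1$. Let $j\geq1$, and let $Z$ be one of the non-empty sets $Z(x,i)$ from Lemma~\ref{lm:drop}. Choose a tight set $W\subseteq Z$ with $\varphi(W)\geq\varphi(Z)$. Then $V(W)\leq V(Z)<j-\eta$, so $W$ has level at most $j-1$. By the induction hypothesis,
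\[
|Z|=\varphi(Z)e^{\lambda V(Z)}\leq P_{j-1}e^{\lambda V(Y)}.
\]
Take an inclusion-maximal $j$-simplex in $Y'$. Every point of $Y'$ belongs to $Z(x,i)$ for some vertex $x$ of this simplex and some $i\neq j$; the vertices themselves are covered by $i=0$. Hence
\[
|Y|\leq2|Y'|\leq2\,M_j(X)\,q\,P_{j-1}e^{\lambda V(Y)},
\]
which proves the claim.

Finally, every level is at most $\rho+\eta<s+1$. Therefore $\varphi(X)\leq P_s$ and $|X|\leq e^{2s\lambda}P_s$. This is the assertion of Lemma~\ref{lm:key} with $K_s=(2q)^se^{2s\lambda}$.\qed

\section{Optimality of the Hadamard construction}\label{sec:hadamard}

Put $d=4\ell$, $n=rd$ and
\[
\mathcal Q:=\{\pm d^{-1/2}\}^n .
\]
All points of $\mathcal Q$ have squared norm $r$. In this section the implied constants depend only on $r$, and $d$ is large in terms of $r$. These constants arise from a bounded number of factors $K_r$ and $(2r)^{O(r)}$, so it is enough to have $\ell\geq\exp(Cr^3\log2r)$.

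A \emph{row} is a vector with exactly $d$ non-zero coordinates, each equal to $\pm d^{-1/2}$. Rows are unit vectors. A \emph{restriction} of a vector is obtained by replacing some of its coordinates by zero.

\begin{proposition}\label{pr:cube}
Let $X\subseteq\mathcal Q$ have integer inner products, and suppose that $|X|\geq(2d)^r$. Then $[n]$ can be partitioned into $r$ blocks of size $d$, each supporting a set $U_i$ of $d$ pairwise orthogonal rows, so that
\[
X=\{\pm u_1\pm\dots\pm u_r:u_i\in U_i\}.
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{th:hadamard}]
Let $\mathcal F$ be an $\ell$-eventown on $[n]$ with $|\mathcal F|\geq(2d)^r$. Put $y_A=(2\chi_A-\mathbf 1)/\sqrt d\in\mathcal Q$. Then
\[
\langle y_A,y_B\rangle=r-\frac{|A|+|B|}{2\ell}+\frac{|A\cap B|}\ell .
\]
Split the vectors $y_A$ into two classes according to the parity of $|A|/\ell$. Inner products are integers within each class, and lie in $\frac12+\mathbb Z$ between the classes.

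Let $X$ be the larger class. Lemma~\ref{lm:key} gives $\frac12(2d)^r\leq K_r(n+1)^{r-1}M_r(X)$, so $M_r(X)>4r^2$. An $r$-simplex in $X$ consists of pairwise orthogonal vectors $y_i$. By Bessel's inequality, any $y'\in\mathcal Q$ satisfies $\sum_i\langle y',y_i\rangle^2\leq r^2$. So $y'$ cannot have all these inner products in $\frac12+\mathbb Z$, and the other class is empty.

Proposition~\ref{pr:cube} now shows that $|\mathcal F|=(2d)^r$ and that $\mathcal F$ is built from $r$ Hadamard matrices. In particular $\mathcal F$ is a largest $\ell$-eventown, so it contains the empty set. Hence each of the matrices has a constant row, and $\mathcal F$ is a Hadamard construction.
\end{proof}

It remains to prove Proposition~\ref{pr:cube}. Its conclusion gives $|X|=(2d)^r$, so we may assume that $X$ is inclusion-maximal among subsets of $\mathcal Q$ with integer inner products. In particular $X=-X$.

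\subsection{The root system}

Let $\Lambda$ be the lattice generated by the differences of points of $X$. It is an even lattice. Its vectors of squared norm $2$, called \emph{roots}, form an orthogonal union of irreducible root systems of types $A$, $D$ and $E$; see~\cite[Chapter~4]{CS}. We call these systems the \emph{components}.

For $y\in X$ and $v\in\Lambda$, all coordinates of $y+v$ are odd multiples of $d^{-1/2}$. Hence $|y+v|^2\geq r$. In the case of equality $y+v\in\mathcal Q$, and then $y+v\in X$ by maximality. It follows that $\langle y,\alpha\rangle\in\{0,\pm1\}$ for every root $\alpha$, and that $X$ is invariant under the reflections in the roots.

Call a root $\alpha$ a \emph{flip} of $y$ if $\langle y,\alpha\rangle=1$. Then $y-\alpha\in X$, so $\alpha$ is a restriction of $2y$ to $2\ell$ coordinates. Any two flips $\alpha,\alpha'$ of the same point therefore satisfy
\begin{equation}\label{eq:flips}
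|\supp\alpha\cap\supp\alpha'|=\ell\,\langle\alpha,\alpha'\rangle .
\end{equation}

A component is \emph{large} if its rank $m$ is at least $\sqrt d$. There are at most $r\sqrt d$ large components, and each has type $A_m$ or $D_m$. We use the standard models: the roots of $D_m$ are $\pm e_i\pm e_j$ with $1\leq i<j\leq m$, and the roots of $A_m$ are $e_i-e_j$ with $0\leq i\neq j\leq m$. Here the $e_i$ are orthonormal vectors unrelated to the coordinates of $\mathcal Q$. For $A_m$ we write $e_i'=e_i-\frac1{m+1}\sum_pe_p$.

A large component is \emph{active} for $y\in X$ if the orthogonal projection of $y$ onto its span is non-zero. It is \emph{relevant} if it is active for some point of $X$. The \emph{support} of a component is the union of the supports of its roots.

\begin{lemma}\label{lm:roots}
\begin{enumerate}
\item The projection of $y$ onto an active component has the form $\pm e_i$ for type $D_m$, and $\pm e_i'$ for type $A_m$. In particular its squared norm lies in $[1-d^{-1/2},1]$.
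\item Two components active for the same point have disjoint supports, and no $r+1$ relevant components have pairwise disjoint supports.
\item In a relevant component of type $D_m$, all the vectors $e_1,\dots,e_m$ are rows.
\end{enumerate}
\end{lemma}

\begin{proof}
The projection has inner products $0,\pm1$ with all roots of the component, and squared norm at most $r$. For $D_m$ it is therefore $\pm e_i$ or $\frac12\sum_i\pm e_i$. The latter is impossible, since $m/4>r$.

For $A_m$, after replacing $y$ by $-y$ if necessary, the projection is $\sum_{i\in I}e_i'$ with $1\leq|I|\leq(m+1)/2$. Suppose that $I$ contains two indices, say $0$ and $1$. For every $p\notin I$, both $e_0-e_p$ and $e_1-e_p$ are flips of $y$. By~\eqref{eq:flips} their supports meet in an $\ell$-set $T_p$. For $p\neq p'$ the flips $e_0-e_p$ and $e_1-e_{p'}$ are orthogonal, so $T_p\cap T_{p'}=\emptyset$. Hence $(m+1)/2\leq n/\ell=4r$, which is false. This proves the first statement.

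In both types, the flips of $y$ in an active component span that component. So~\eqref{eq:flips} shows that two components active for $y$ have disjoint supports. Let $S$ be the support of a component active for $y$. The span of the component lies in $\mathbb R^S$, so the projection of $y$ has squared norm at most $|S|/d$. Thus $|S|\geq d-\sqrt d$. As $(r+1)(d-\sqrt d)>n$, the second statement follows.

Finally, consider a relevant component of type $D_m$. By invariance under reflections, each $e_i$ is the projection of some $y\in X$. For $p\neq i$, the roots $e_i+e_p$ and $e_i-e_p$ are orthogonal flips of $y$. They have disjoint supports, so their half-sum $e_i$ is a row.
\end{proof}

\subsection{An almost complete system of rows}

Let $n_D$ be the sum of the ranks of the relevant components of type $D$.

\begin{lemma}\label{lm:almost}
We have $n-n_D=O(\sqrt d)$.
\end{lemma}

\begin{proof}
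Write each $y\in X$ as $\omega+z$, where $\omega$ is the sum of its projections onto the large components. If $y$ has $j$ active components, then $j\leq r$ and $|z|^2\leq r-j+r/\sqrt d$ by Lemma~\ref{lm:roots}.

Suppose first that $j<r$. A large component of rank $m$ admits at most $2(m+1)\leq4m$ non-zero projections, so there are at most $(4n)^j$ choices of $\omega$. For fixed $\omega$, the vectors $z$ lie on a sphere of squared radius at most $r-j+\frac14$, and their squared distances are even. If $z_1,\dots,z_M$ is a $1$-simplex among them, then the vectors $z_i-z_1$, $i\geq2$, are linearly independent and pairwise non-orthogonal roots. They lie in one component. This component is not large, since every $z$ is orthogonal to the large components. Hence $M\leq\sqrt d+1$, and Lemma~\ref{lm:key} bounds the number of vectors $z$ by
\[
K_r(\sqrt d+1)(n+1)^{r-j-1}.
\]
So only $O(d^{r-1/2})$ points of $X$ have fewer than $r$ active components.

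Now let $j=r$, so that $|z|^2\leq r/\sqrt d$. Two such points with the same $\omega$ are at squared distance less than $2$, and therefore coincide. Fix the set of $r$ active components, and suppose that one of them has type $A_m$. We claim that at most half of the possible vectors $\omega$ occur.

Indeed, pair each $\omega$ that has the summand $e_i'$ in this component with the vector obtained by replacing $e_i'$ with $-e_{i+1}'$, the indices being taken modulo $m+1$. Suppose that both vectors of a pair occur, for points $y$ and $y'$. Then
\[
|y-y'|^2=|e_i'+e_{i+1}'|^2+|z-z'|^2=2-\frac4{m+1}+|z-z'|^2 .
\]
This even integer differs from $2$ by less than $1$, so $y-y'$ is a root. It is not orthogonal to our component, so it belongs to it and equals $e_i'+e_{i+1}'$. But this vector has squared norm less than $2$. The claim is proved.

Give a relevant component the weight $2m$ if it has type $D_m$, and $2^{1-1/r}(m+1)$ if it has type $A_m$. By the claim, the number of points with a given set of $r$ active components is at most the product of their weights. The total weight is at most $2n_D+2^{1-1/r}(n-n_D+r\sqrt d)$. Join two relevant components if their supports are disjoint. Lemma~\ref{lm:roots} and Theorem~\ref{th:zykov} give
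\[
(2d)^r-O(d^{r-1/2})\leq\left(\frac{2n-(2-2^{1-1/r})(n-n_D)+O(\sqrt d)}r\right)^r .
\]
Since $n=rd$, taking $r$-th roots proves the lemma.
\end{proof}

\subsection{Combinatorial argument}

By Lemma~\ref{lm:roots}, the relevant components of type $D$ supply $n_D$ orthonormal rows, and these rows have integer inner products with all points of $X$. Together with $X$ they generate an integral lattice $L$. Let $U$ contain one vector from each pair $\pm u$ of rows lying in $L$. Non-proportional unit vectors of an integral lattice are orthogonal, so $U$ is orthonormal. By Lemma~\ref{lm:almost},
\[
b:=n-|U|=O(\sqrt d).
\]

For $y\in X$ and $u\in U$, the integer $\langle y,u\rangle$ has absolute value at most $1$. It is non-zero exactly when $u$ or $-u$ is a restriction of $y$. Orthogonal restrictions of $y$ have disjoint supports. Therefore
\[
y=\pm u_1\pm\dots\pm u_j+z,
\]
where $u_1,\dots,u_j\in U$ have disjoint supports, and $z\in L\cap U^\perp$ is the restriction of $y$ to the remaining $(r-j)d$ coordinates. The case $j=r-1$ cannot occur, since then $z$ would be a row in $L$ orthogonal to $U$.

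Let $j\leq r-2$, which requires $b\geq1$. The vectors $z$ have squared norm $r-j$ and integer inner products, and they lie in a space of dimension $b$. By Lemma~\ref{lm:key} there are at most $K_r(b+1)^{r-j}$ of them. So the number of points of $X$ with $j\leq r-2$ is at most
\[
\sum_{j\leq r-2}(2n)^jK_r(2b)^{r-j}=O(b^2d^{r-2}).
\]

Let $G$ be the graph on $U$ in which two rows are adjacent if their supports are disjoint. It has no clique of size $r+1$. By Theorem~\ref{th:zykov}, the number of points of $X$ with $j=r$ is at most
\[
2^r\Bigl(\frac{n-b}r\Bigr)^r\leq(2d)^r\Bigl(1-\frac bn\Bigr).
\]
Altogether,
\[
(2d)^r\leq|X|\leq(2d)^r-\frac{2^r}r\,b\,d^{r-1}+O(b^2d^{r-2}).
\]
Since $b=O(\sqrt d)$ and $d$ is large, this forces $b=0$.

Thus every point of $X$ has $j=r$, and equality holds in Theorem~\ref{th:zykov}. So $G$ is complete $r$-partite, with parts $U_1,\dots,U_r$ of size $d$, and $X$ consists of all the signed sums over its $r$-cliques. Let $B_i$ be the union of the supports of the rows in $U_i$. The sets $B_1,\dots,B_r$ are pairwise disjoint and have at least $d$ elements each, so they partition $[n]$ into blocks of size $d$. This completes the proof of Proposition~\ref{pr:cube}.\qed

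\begin{remark}
Proposition~\ref{pr:cube} is also a statement about codes, not necessarily linear. For fixed $r$ and large even $\Delta$, a binary code of length $2r\Delta$ with all distances divisible by $\Delta$ has at most $(4\Delta)^r$ words. Equality holds only for products of Hadamard codes.

It is natural to expect that $m_\ell(n)\leq(8\ell)^{n/4\ell}$ for all $n$, but our method does not reach this. To see the difficulty, label the sets in each block of a Hadamard construction by $\mathbb Z_{8\ell}$, and keep only the unions whose labels sum to zero. This costs a single factor $8\ell$ and removes all pairs of sets at Hamming distance $2\ell$. When $r$ is much larger than $\log\ell$, such a loss is negligible on the exponential scale. So in that range a nearly extremal family need not contain the $1$-simplices from which our argument starts.
\end{remark}

\end{document}
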